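# The classification of Hermitian manifolds with parallel Bismut torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Hermitian manifolds whose Bismut connection has parallel torsion, in every dimension and with no further hypothesis. Locally they are exactly the abelian principal bundles, with explicitly prescribed curvature, over products of three kinds of manifolds: Kähler manifolds, twistor spaces of positive quaternion-Kähler manifolds, and homogeneous bundles of complex semisimple groups over flag manifolds. We also describe the complete simply connected ones.

## 1. Introduction

The Bismut connection of a Hermitian manifold is the unique Hermitian connection with totally skew torsion. The manifold is called *BTP* if this torsion is parallel.

### Previous results

Classification results were known in the following settings:

- complex dimension at most three [AFS, Sc, ZZ1, ZZ2];
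- Bismut-flat metrics [WYZ] and, more generally, pluriclosed BTP metrics [BPT];
- holonomy $Sp(k)U(1)$ [Al];
- several homogeneous families [PZ, BP].

In August 2026, Wang and Zheng [WZ1] described the classification of balanced BTP manifolds as wide open in dimension four and higher.

Without a classification, problems on BTP manifolds have been treated one at a time. The main example is the conjecture that a compact Hermitian manifold of constant Chern holomorphic sectional curvature is Kähler or Chern flat. For BTP metrics it was proved by Chen–Zheng [CZ1] (non-balanced metrics and threefolds), H. Wang [W] (nonzero constant), and Wang–Zheng [WZ1, WZ2] (balanced metrics).

This paper gives the classification.

### Statement of results

A *block* is a Hermitian manifold of one of the following three types. Each carries a finite-dimensional space of closed real $(1,1)$-forms, which we call *standard*. Details are in §2.

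**(K)** A Kähler manifold. The standard forms are the constant multiples of the Kähler form.

**(H)** Let $U$ be a compact simple group with a bi-invariant metric $Q$. Let $\mathfrak p\subseteq\mathfrak u_{\mathbb C}$ be a parabolic subalgebra with nilradical $\mathfrak n$, and let $C\subseteq U$ be the connected subgroup with Lie algebra $\mathfrak c=\mathfrak p\cap\mathfrak u$. Let $\mathfrak e$ be a semisimple ideal of $\mathfrak c$, let $\mathfrak s=\mathfrak e_{\mathbb C}$, and let $S$ be the adjoint group of $\mathfrak s$. Either $\mathfrak n$ or $\mathfrak s$ may be zero, but
$$\mathfrak v=\mathfrak s\oplus\mathfrak n$$
must be nonabelian. The block is the principal bundle $U\times_C S$ over the flag manifold $U/C$, with the Hermitian structure of §2.2. The standard forms are the pullbacks of the invariant closed 2-forms on $U/C$.

**(T)** The twistor space of a quaternion-Kähler manifold $N^{4k}$ of positive scalar curvature, with its integrable complex structure and the metric of §2.3. For $k=1$, $N$ is a half conformally flat Einstein manifold. The standard forms are the multiples of the curvature of the natural circle bundle.

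Let $B=B_1\times\dots\times B_r$ be a product of blocks. Let $\mathfrak t$ be a Euclidean space with an orthogonal complex structure, possibly zero. Let $\pi:M\to B$ be a principal $\mathfrak t$-bundle with a connection form $\theta$ such that every component of $\Omega=d\theta$ is a sum of standard forms. Give $M$ the metric
$$g=\pi^*g_B+|\theta|^2,$$
with the complex structure of $B$ on $\ker\theta$ and that of $\mathfrak t$ on the fibres. We call $M$ a *standard bundle*. Over a contractible open subset of $B$, such a bundle exists for every such $\Omega$ and is determined by it.

**Theorem A.** *A Hermitian manifold is BTP if and only if it is locally holomorphically isometric to a standard bundle over an open subset of a product of blocks. It is balanced if and only if $\Omega$ is trace-free.*

Globally the base need not be a manifold, as the product of a line with an irregular Sasakian manifold shows. The global statement is the following.

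**Theorem B.** *Every complete simply connected BTP manifold has the form*
$$M=(Y_1\times\dots\times Y_r\times\mathfrak t)/(\mathfrak z_1\oplus\dots\oplus\mathfrak z_r).$$
*Here each $\mathfrak z_j$ is a real subspace of $\mathfrak t$. Each $Y_j$ is a complete simply connected Riemannian manifold with a locally free isometric $\mathfrak z_j$-action and a connection form $\theta_j$. The local quotients $Y_j/\mathfrak z_j$ are open subsets of blocks, and $d\theta_j$ is standard. The Hermitian structure is that of Theorem A, with $\theta=\sum\theta_j+dt$.*

Over a block of type (K), $Y_j$ is Kähler or, up to scale, Sasakian. Over a block of type (H), it is homogeneous.

**Corollary C.**

1. *A BTP manifold has parallel Bismut curvature if and only if its Kähler blocks and the bases $N$ of its twistor blocks are locally symmetric.*
2. *If a compact BTP manifold has nonzero Euler characteristic, its universal cover is a product of a Kähler manifold, flag manifolds with normal metrics, and twistor spaces of compact positive quaternion-Kähler manifolds.*
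3. *A non-Kähler balanced BTP fourfold is locally one of the following:*
   - *the flag manifold $Sp(2)/T^2$;*
   - *the product of a curve with $SL_2(\mathbb C)$ or with a twistor threefold;*
   - *a standard $\mathbb C$-bundle with trace-free curvature, over $SU(3)/T^2$ or over a product of Kähler manifolds.*

**Corollary D.** *Let $M$ be a connected BTP manifold. Let $D$ be the Levi-Civita connection or a Gauduchon connection $(1-t)\nabla^{\rm Chern}+t\nabla^{\rm Bismut}$ with $t\ne\pm1$. Suppose $D$ has constant holomorphic sectional curvature $c$. Then either $M$ is Kähler, or $D$ is the Chern connection, $c=0$, and $M$ is locally a Chern-flat product of $\mathbb C^d$ and complex simple Lie groups.*

The Chern case of Corollary D recovers the results of [CZ1, W, WZ1, WZ2] quoted above. The values $t=\pm1$ must be excluded because of the Bismut-flat Hopf surface; see [CZ2] for the Bismut connection. We do not address the constant curvature conjecture outside the BTP class, for which see [QT].

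The new content is that the list in Theorems A and B is complete. We claim no priority for individual examples.

### Sources of the method

From [W] we take the idea of treating the torsion as a Lie bracket and tracing a curvature identity over the radical and its orthogonal complement. We combine this with the Lie algebra of Nomizu [N] and the invariant form of Kostant [K]. One trace identity comes from the theory of nilsolitons [L]. The submersions, and the splitting of curvature tensors, follow the approach of [CMS]. Reduction along parallel vector fields also appears in [BP].

## 2. Conventions, and the "if" part of Theorem A

### 2.1. Notation

Let $\nabla$ be a Hermitian connection with skew torsion $\mathsf T$ on an almost Hermitian manifold. On a tangent space $\mathfrak m$ put
$$[X,Y]_{\mathfrak m}=-\mathsf T(X,Y),\qquad H(X,Y,Z)=g([X,Y]_{\mathfrak m},Z),\qquad A_X=[X,\cdot\,]_{\mathfrak m}.$$
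Then $H$ is a 3-form and $\nabla=\nabla^g-\frac12[\ ,\ ]_{\mathfrak m}$. Vector fields satisfy
$$[X,Y]=\nabla_XY-\nabla_YX+[X,Y]_{\mathfrak m}.\tag{1}$$

Extend all tensors complex linearly. Write $\mathfrak m_{\mathbb C}=V\oplus\bar V$, where $V$ is the $(1,0)$-space, and put $\langle x,y\rangle=g(x,\bar y)$. By (1), $J$ is integrable exactly when $[V,V]_{\mathfrak m}\subseteq V$, that is, when $H^{3,0}=0$. In that case $\nabla$ is the Bismut connection, and the bracket on $V$ is the Chern torsion. We write it as $[x,y]=\operatorname{ad}_xy$. Skew symmetry of $H$ gives
$$[x,\bar y]_{\mathfrak m}=\operatorname{ad}_y^*x-\overline{\operatorname{ad}_x^*y}\qquad(x,y\in V).\tag{2}$$
The metric is balanced exactly when $\operatorname{tr}\operatorname{ad}_x=0$ for all $x\in V$.

### 2.2. Blocks of type (H)

Let $\mathfrak l=\mathfrak u\oplus\mathfrak s$, regarded as a real Lie algebra, with the invariant form $Q\oplus(-2\operatorname{Re}Q)$. Then
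$$\mathfrak l_{\mathbb C}=\mathfrak u_{\mathbb C}\oplus\mathfrak s\oplus\mathfrak s,$$
with form $Q\oplus(-Q)\oplus(-Q)$ and conjugation $(a,b,c)\mapsto(\bar a,\bar c,\bar b)$. Let a subscript $\mathfrak s$ denote orthogonal projection to $\mathfrak s$, and set
$$\mathfrak h=\{(\xi,\xi_{\mathfrak s},\xi_{\mathfrak s}):\xi\in\mathfrak c\},\qquad V=\{(v,0,v_{\mathfrak s}):v\in\mathfrak v\}.\tag{3}$$

The space $V$ is an isotropic subalgebra isomorphic to $\mathfrak v$. It is orthogonal to $\mathfrak h$ and normalized by it. The pairing of $(v,0,v_{\mathfrak s})$ with its conjugate is $Q(v,\bar v)$, which is positive definite. Counting dimensions, $\mathfrak m=\mathfrak h^\perp$ has complexification $V\oplus\bar V$.

Thus $(U\times S)/C=U\times_CS$ is naturally reductive and has an invariant orthogonal complex structure. Its canonical connection is Hermitian with parallel skew torsion, so the block is BTP.

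### 2.3. Blocks of type (T)

Consider the block $Sp(k+1)/Sp(k)U(1)$ of type (H) with $\mathfrak s=0$. It fibres over $\mathbb{HP}^k$. Here $\mathfrak m=\mathcal H\oplus\mathcal V$, where $\mathcal H=\mathbb H^k$ and $\mathcal V$ is the complement of $\mathfrak u(1)$ in $\mathfrak{sp}(1)$.

The hypothesis on $N$ means that it has a parallel quaternionic structure and that $R^N-R^{\mathbb{HP}^k}$ takes values in $\mathfrak{sp}(k)$, for a suitable scale of $Q$ [Be, Chapters 13–14]. Let $P\to N$ be its $Sp(k)Sp(1)$-frame bundle. The solder and connection forms combine into an $\mathfrak{sp}(k+1)$-valued form $\vartheta$ such that $d\vartheta+\frac12[\vartheta,\vartheta]$ takes values in $\mathfrak{sp}(k)$.

On the twistor space $Z=P/Sp(k)U(1)$, the $\mathfrak m$-component of $\vartheta$ defines $g$ and $J$. The remaining component defines a Hermitian connection with torsion $-[\ ,\ ]_{\mathfrak m}$. Hence $Z$ is BTP. Its curvature is that of the homogeneous model plus the pullback of $R^N-R^{\mathbb{HP}^k}$. The natural circle bundle is $P/Sp(k)\to Z$.

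### 2.4. Standard bundles

In the three cases, the standard forms are the forms $g(A\cdot,\cdot)$ with $A$ in the centre of $\mathfrak u(d)$, $\mathfrak c$, or $\mathfrak{sp}(k)\oplus\mathfrak u(1)$, respectively. These endomorphisms are parallel, commute with one another and with $J$, and annihilate the torsion.

Let $\nabla'$ and $H'$ be the Bismut connection and 3-form of $B$. For $\xi\in\mathfrak t$ define $A_\xi$ on $\ker\theta$ by
$$g(A_\xi X,Y)=-g(\Omega(X,Y),\xi).\tag{4}$$
Define a connection on $M$ by making the fundamental vector fields parallel and setting $\nabla=\pi^*\nabla'-A_\theta$ on $\ker\theta$. For horizontal $X,Y$, its torsion is
$$\mathsf T(X,Y)=\mathsf T'(X,Y)+\Omega(X,Y),\qquad \mathsf T(\xi,X)=-A_\xi X,$$
and it vanishes on pairs of vertical vectors. By (4) it is totally skew, and it has no $(3,0)$-part. The tensors $g,J,\theta,H',\Omega$ are all $\nabla$-parallel. So $M$ is BTP.

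The $(1,0)$-space of $B$ is a unimodular ideal of $V$. Therefore $M$ is balanced exactly when every $A_\xi|_V$ is traceless, that is, when $\Omega$ is trace-free.

## 3. Classification of the torsion

A *datum* is a Hermitian vector space $(\mathfrak m,g,J)$ with a real 3-form $H$ such that $H^{3,0}=0$. Let $K$ be the identity component of its automorphism group. Its Lie algebra $\mathfrak k$ consists of the skew-Hermitian derivations of $(V,[\ ,\ ])$. An element $D\in\mathfrak k_{\mathbb C}$ is determined by its action on $V$, and $D\bar y=-\overline{D^*y}$.

A *curvature* for the datum is a tensor $R\in\Lambda^2\mathfrak m^*\otimes\mathfrak k$ satisfying
$$\sum_{\rm cyc}R(X,Y)Z=\sum_{\rm cyc}[[X,Y]_{\mathfrak m},Z]_{\mathfrak m},\qquad g(R(X,Y)Z,W)=g(R(Z,W)X,Y).\tag{5}$$
The Bismut curvature of a BTP manifold has these properties. They are the first Bianchi identity and the pair symmetry for parallel skew torsion [CMS].

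Pair symmetry gives $R(V,V)=0$, so $V$ is a complex Lie algebra. Apply the first identity to $x,z,\bar y$, pair with $\bar w$, and use (2). This gives
$$\begin{aligned}
\langle R(z,\bar y)x,w\rangle-\langle R(x,\bar y)z,w\rangle
={}&\langle[x,z],[y,w]\rangle-\langle\operatorname{ad}_y^*z,\operatorname{ad}_x^*w\rangle-\langle\operatorname{ad}_w^*x,\operatorname{ad}_z^*y\rangle\\
&+\langle\operatorname{ad}_y^*x,\operatorname{ad}_z^*w\rangle+\langle\operatorname{ad}_w^*z,\operatorname{ad}_x^*y\rangle .
\end{aligned}\tag{6}$$

Call $R$ *invariant* if it is annihilated by the span $\mathfrak h$ of its values. Averaging any curvature over $K$ produces an invariant one. For invariant $R$, the space $\mathfrak h$ is a subalgebra of $\mathfrak k$, and $\mathfrak l=\mathfrak h\oplus\mathfrak m$ is a Lie algebra with
$$[D,X]=DX,\qquad [X,Y]=[X,Y]_{\mathfrak m}-R(X,Y).$$
Indeed, the Jacobi identity follows from invariance, from (5), and from $\sum_{\rm cyc}R([X,Y]_{\mathfrak m},Z)=0$. By pair symmetry, this last identity says that the values of $R$ annihilate $H$.

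Define a form $Q$ on $\mathfrak l$ by
$$Q|_{\mathfrak m}=g,\qquad Q(\mathfrak h,\mathfrak m)=0,\qquad Q(R(X,Y),D)=-g(DX,Y).\tag{7}$$
Pair symmetry makes $Q$ well defined and symmetric. It is nondegenerate and ad-invariant. In $\mathfrak l_{\mathbb C}$, the subalgebra $V$ is isotropic, and its $Q$-orthogonal space is $\mathfrak q=\mathfrak h_{\mathbb C}\oplus V$.

**Lemma 1.** *If a real Lie algebra $\mathfrak u$ has a positive definite invariant form, then $\mathfrak u_{\mathbb C}$ contains no nonzero isotropic semisimple subalgebra.*

*Proof.* Such a subalgebra contains an $\mathfrak{sl}_2$-triple $(e,h,f)$, which lies in $[\mathfrak u,\mathfrak u]_{\mathbb C}$. On each simple ideal, the form is a negative multiple of the Killing form. Since $\operatorname{ad}h$ has real eigenvalues, not all zero, $h$ has negative square. ∎

### 3.1. The fixed vectors

**Lemma 2.** *Suppose the datum admits a curvature, and let $\mathfrak t\subseteq\mathfrak m$ be the fixed space of $K$. Then $A_\xi$ lies in the centre of $\mathfrak k$ for every $\xi\in\mathfrak t$. In particular $[\mathfrak t,\mathfrak t]_{\mathfrak m}=0$.*

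*Proof.* For $\xi\in\mathfrak t$ we have $R(\cdot,\cdot)\xi=0$ and $R(\xi,\cdot)=0$. By (5), $A_\xi$ is a derivation of $[\ ,\ ]_{\mathfrak m}$. The space $\mathfrak t$ is $J$-invariant and closed under the bracket, so it is a Lie algebra with a positive definite invariant form. By Lemma 1, its isotropic subalgebra $\mathfrak a=\mathfrak t_{\mathbb C}\cap V$ is solvable.

Let $a\in\mathfrak a$ be Hermitian-orthogonal to $[\mathfrak a,\mathfrak a]$. By (2), $\operatorname{ad}_a^*a$ lies in $\mathfrak a$. It is also orthogonal to $\mathfrak a$, so it vanishes, and $[a,\bar a]_{\mathfrak m}=0$.

Hence $A_a$ commutes with its adjoint $-A_{\bar a}$ on $\mathfrak m_{\mathbb C}$. This normal operator preserves $V$, and therefore preserves $\bar V$. It follows that $A_{\operatorname{Re}a}$ and $A_{\operatorname{Im}a}$ belong to $\mathfrak k$. They annihilate $\mathfrak t$, so $a$ is central in $\mathfrak a$.

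Thus $\mathfrak a$ is the sum of its centre and $[\mathfrak a,\mathfrak a]$. The algebra $[\mathfrak a,\mathfrak a]$ is then both perfect and solvable, hence zero. The preceding argument now applies to every $a\in\mathfrak a$, giving $A_\xi\in\mathfrak k$ for all $\xi\in\mathfrak t$. Since $K$ fixes $\xi$, it commutes with $A_\xi$. ∎

### 3.2. Semisimple torsion

**Lemma 3.** *Suppose $V$ is semisimple and $R$ is an invariant curvature. Then $\mathfrak h_{\mathbb C}=\operatorname{ad}V$. In particular $\operatorname{ad}_x^*=\operatorname{ad}_{x^*}$ for a unique $x^*\in V$. Moreover*
$$R(x,\bar y)=\operatorname{ad}_{[y^*,x]}.$$

*Proof.* Each $D\in\mathfrak h_{\mathbb C}$ acts on $V$ as $\operatorname{ad}x_D$ for a unique $x_D$. Let $\mathfrak i$ be the centralizer of $V$ in $\mathfrak l_{\mathbb C}$. The $V$-module $\mathfrak l_{\mathbb C}/\mathfrak q\cong V^*$ has no invariants, so
$$\mathfrak i=\{D-x_D:D\in\mathfrak h_{\mathbb C}\}\cong\mathfrak h_{\mathbb C}.$$
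By complete reducibility, $\mathfrak l_{\mathbb C}=\mathfrak i\oplus\mathfrak i^\perp$ and $\mathfrak i^\perp/V\cong V^*$.

For $\gamma\in\mathfrak i$, the skew form $Q(\gamma,[\cdot,\cdot])$ on $\mathfrak i^\perp$ descends to a $V$-invariant skew form on $V^*$. Every such form is zero. Hence $[\mathfrak i,\mathfrak i^\perp]=0$, and $\mathfrak i$ is an ideal. So is $\bar{\mathfrak i}$, the centralizer of $\bar V$.

The intersection $\mathfrak i\cap\bar{\mathfrak i}$ lies in $\mathfrak h_{\mathbb C}$ and centralizes $V$, so it is zero. The centre of $\mathfrak i$ is central in $\mathfrak l_{\mathbb C}$, so it lies in this intersection. Since $\mathfrak h_{\mathbb C}$ is reductive, $\mathfrak i$ is semisimple. It commutes with $\bar{\mathfrak i}$, and is therefore orthogonal to it.

Put $h=\dim\mathfrak h$. On the real points of $\mathfrak i\oplus\bar{\mathfrak i}$, the form $Q$ has signature $(h,h)$. Since $Q$ is positive on $\mathfrak m$, its negative index on $\mathfrak l$ is at most $h$. The complementary ideal $\mathfrak u$ is therefore positive definite.

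Now $V\subseteq\mathfrak i^\perp=\mathfrak u_{\mathbb C}\oplus\bar{\mathfrak i}$, and the ideal $V\cap\mathfrak u_{\mathbb C}$ of $V$ vanishes by Lemma 1. So $\dim V\le h$, which proves $\mathfrak h_{\mathbb C}=\operatorname{ad}V$.

Finally, let $D\in\mathfrak h_{\mathbb C}$ act as $\operatorname{ad}_x$. By (2),
$$[D-x,\bar y]=R(x,\bar y)-\operatorname{ad}_y^*x.\tag{8}$$
This lies in $\mathfrak i$, which gives the formula for $R$. ∎

### 3.3. The main algebraic result

The *Kähler part* $V_0$ of a datum is the set of central elements of $V$ that are orthogonal to $[V,V]$. Equivalently, $V_0=\{x\in V:\iota_xH=0\}$.

**Proposition 4.** *Let $R$ be an invariant curvature. Suppose that $V_0=0$ and that the radical $\mathfrak n$ of $V$ is nilpotent. Then $(\mathfrak l,Q,\mathfrak h,V)$ is a direct sum of models (3) of type (H).*

*Proof.* Let $\mathfrak s$ be the Hermitian orthogonal complement of $\mathfrak n$ in $V$. Both spaces are preserved by $\mathfrak k$.

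**Step 1: $\mathfrak s$ is a subalgebra.** Take $x,y\in\mathfrak s$ and $z,w\in\mathfrak n$. Since $\mathfrak n$ is an ideal, $\operatorname{ad}_z^*y=0$. So (6) becomes
$$\begin{aligned}
-\langle R(x,\bar y)z,w\rangle={}&\langle[x,z],[y,w]\rangle-\langle\operatorname{ad}_y^*z,\operatorname{ad}_x^*w\rangle\\
&+\langle\operatorname{ad}_y^*x,\operatorname{ad}_z^*w\rangle+\langle\operatorname{ad}_w^*z,\operatorname{ad}_x^*y\rangle.
\end{aligned}\tag{9}$$
Set $y=x$ and $w=z$, and sum over unitary bases of $\mathfrak s$ and $\mathfrak n$.

Derivations of the semisimple algebra $V/\mathfrak n$ are traceless. By pair symmetry, the left side therefore sums to zero. For the same reason $\sum_x\operatorname{ad}_x^*x=0$. What remains is
$$\sum_{x,z}|[x,z]|^2=\sum_{x,z}|\operatorname{ad}_x^*z|^2=\sum_{x,z}|[x,z]|^2+\sum_{x,x'}|\operatorname{pr}_{\mathfrak n}[x,x']|^2,$$
where $x'$ also runs over the basis of $\mathfrak s$. Hence $[\mathfrak s,\mathfrak s]\subseteq\mathfrak s$.

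Write $\rho_x=\operatorname{ad}_x|_{\mathfrak n}$ for $x\in\mathfrak s$. Both $\operatorname{ad}_x$ and its adjoint preserve $\mathfrak s$ and $\mathfrak n$. With $h=\operatorname{ad}_x^*x\in\mathfrak s$, equation (9) gives
$$R(x,\bar x)|_{\mathfrak n}=[\rho_x,\rho_x^*]+\rho_h+\rho_h^*.\tag{10}$$

**Step 2: $\operatorname{ad}\mathfrak s\subseteq\mathfrak h_{\mathbb C}$.** By (2), $\mathfrak s\oplus\bar{\mathfrak s}$ is closed under $[\ ,\ ]_{\mathfrak m}$, and $R$ restricts to an invariant curvature on it. By Lemma 3, the restriction map $\mathfrak h_{\mathbb C}\to\operatorname{Der}\mathfrak s$ is onto.

Let $\mathfrak h_0\subseteq\mathfrak h$ be the kernel of the restriction. The complementary ideal in $\mathfrak h_{\mathbb C}$ is semisimple, so it is the $Q$-orthogonal complement of $\mathfrak h_0$. Write it as $\{D_x:x\in\mathfrak s\}$, where $D_x|_{\mathfrak s}=\operatorname{ad}_x|_{\mathfrak s}$. Then $D_x^*=D_{x^*}$.

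For $x,y\in\mathfrak s$, equation (7) shows that $R(x,\bar y)$ is orthogonal to $\mathfrak h_0$. Lemma 3 therefore gives
$$R(x,\bar y)=D_{[y^*,x]}.\tag{11}$$

Put $\varepsilon_x=D_x|_{\mathfrak n}-\rho_x$. Since $D_x$ is a derivation, $[D_x,\rho_y]=\rho_{[x,y]}$. It follows that $\varepsilon$ is a representation of $\mathfrak s$. With $h=[x^*,x]$, equations (10) and (11) give
$$[\varepsilon_x,\varepsilon_x^*]=-D_h|_{\mathfrak n}+\rho_h+\rho_h^*+[\rho_x,\rho_x^*]=0.$$
So every $\varepsilon_x$ is normal. For nilpotent $x$ it is also nilpotent, hence zero. Nilpotent elements span $\mathfrak s$, so $D_x=\operatorname{ad}_x$ on all of $V$.

**Step 3: splitting $\mathfrak l$.** Let $\mathfrak i=\{D_x-x:x\in\mathfrak s\}$. It commutes with $V$ and is normalized by $\mathfrak h$. Formula (8) holds for $D=D_x$ and all $y\in V$. Its right side lies in $\mathfrak i$ for $y\in\mathfrak s$, by (11). It vanishes for $y\in\mathfrak n$, because $R(x,\bar y)=0$ by pair symmetry and $\operatorname{ad}_y^*x=0$.

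Thus $\mathfrak i$ is an ideal isomorphic to $\mathfrak s$. It is nondegenerate, since $Q(D_x-x,D_y-y)=Q(D_x,D_y)$. Also $\mathfrak i\cap\bar{\mathfrak i}=0$. We obtain an orthogonal decomposition into ideals
$$\mathfrak l_{\mathbb C}=\mathfrak u_{\mathbb C}\oplus\mathfrak i\oplus\bar{\mathfrak i},$$
with $\mathfrak n,\bar{\mathfrak n},\mathfrak h_0\subseteq\mathfrak u_{\mathbb C}$.

Let $p$ be the projection onto $\mathfrak u_{\mathbb C}$. Since $\mathfrak i\subseteq\mathfrak q$, we have $V\subseteq\mathfrak u_{\mathbb C}\oplus\bar{\mathfrak i}$. Hence
$$Q(px,\overline{py})=\langle x,y\rangle\qquad(x,y\in V).$$
Also $pD_x=px$ for $x\in\mathfrak s$. Therefore $p(\mathfrak s)=\mathfrak e_{\mathbb C}$ for a semisimple ideal $\mathfrak e$ of
$$\mathfrak c:=p(\mathfrak h)=\mathfrak h_0\oplus\mathfrak e,$$
and $Q$ is positive on $\mathfrak e$. Counting dimensions,
$$\mathfrak u_{\mathbb C}=\mathfrak n\oplus\mathfrak c_{\mathbb C}\oplus\bar{\mathfrak n}.$$
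The orthogonal space of $\mathfrak n$ in $\mathfrak u_{\mathbb C}$ is the subalgebra $\mathfrak p=\mathfrak c_{\mathbb C}\oplus\mathfrak n$. Since $\mathfrak m$ generates $\mathfrak l$, the spaces $\mathfrak n,\bar{\mathfrak n},\mathfrak e$ generate $\mathfrak u_{\mathbb C}$.

**Step 4: $\mathfrak u$ is compact semisimple and $Q|_{\mathfrak u}$ is positive.** Write the Killing form of $\mathfrak u$ as $-Q(\Lambda\cdot,\cdot)$. Then $-\Lambda$ is the Casimir operator of $Q$. It is self-adjoint, and
$$\Lambda[a,b]=[\Lambda a,b]=[a,\Lambda b].\tag{12}$$

The ideal $\mathfrak n$ of $\mathfrak p$ acts nilpotently on $\mathfrak n$, on $\mathfrak p/\mathfrak n$, and on $\mathfrak u_{\mathbb C}/\mathfrak p\cong\mathfrak n^*$. It therefore acts trivially on every $\mathfrak p$-composition factor of $\mathfrak u_{\mathbb C}$, and so is Killing-orthogonal to $\mathfrak p$. Consequently $\Lambda$ preserves $\mathfrak n$, $\bar{\mathfrak n}$ and $\mathfrak c$. It is Hermitian on $\mathfrak n$. By (12), its eigenspaces $\mathfrak n_\lambda$ are mutually commuting, $\mathfrak c$-stable ideals of $\mathfrak n$. We show that every $\lambda$ is positive.

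Let $e_i$ be a unitary basis of $\mathfrak n$. With all operators and adjoints now taken on $\mathfrak n$, put
$$E=\sum\operatorname{ad}_{e_i}^*\operatorname{ad}_{e_i},\qquad E'=\sum\operatorname{ad}_{e_i}\operatorname{ad}_{e_i}^*.$$
By invariance of $Q$, formula (2) holds in $\mathfrak u_{\mathbb C}$ modulo $\mathfrak c_{\mathbb C}$. Since $\mathfrak n$ is unimodular, $\Delta=-\sum[e_i,\overline{e_i}]$ lies in $\mathfrak c_{\mathbb C}$. It acts on $\mathfrak n$ as a derivation. For $x\in\mathfrak n$,
$$\sum Q([\overline{e_i},[e_i,x]],\bar x)=-\langle Ex,x\rangle,\qquad \sum Q([e_i,[\overline{e_i},x]],\bar x)=-\langle(E+\Delta)x,x\rangle.$$

The second sum also equals $-\sum Q([x,\overline{e_i}],\overline{[x,\overline{e_i}]})$. Split $[x,\overline{e_i}]$ into its components in $\mathfrak n$, $\bar{\mathfrak n}$ and $\mathfrak c_{\mathbb C}$. The sum becomes $\langle(-E'-E+\Gamma)x,x\rangle$, where $\Gamma$ is the Casimir operator of $(\mathfrak c,Q)$. Hence $\Gamma=E'-\Delta$. Adding the three parts of the Casimir operator of $\mathfrak u$ gives
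$$\Lambda|_{\mathfrak n}=2E-E'+2\Delta.\tag{13}$$

Every derivation $D$ satisfies
$$\operatorname{tr}(E'D)=\sum_{i,j}\langle D[e_i,e_j],[e_i,e_j]\rangle=2\operatorname{tr}(ED).$$
Moreover $\operatorname{tr}E=\operatorname{tr}E'$. Both identities hold on each $\mathfrak n_\lambda$. Multiplying (13) by $2E-E'$ and taking the trace over $\mathfrak n_\lambda$ gives
$$\lambda\operatorname{tr}E=\operatorname{tr}\big((2E-E')^2\big).$$
If $\mathfrak n_\lambda$ is nonabelian, then $\operatorname{tr}(2E-E')=\operatorname{tr}E>0$, and so $\lambda>0$.

By (12), $\Lambda$ is a scalar on each simple ideal of $\mathfrak e$. This scalar is positive, because $Q$ is positive there and the Killing form is negative. If $\mathfrak n_\lambda$ is abelian, some simple ideal of $\mathfrak e$ acts nontrivially on it, since $V_0=0$. By (12), $\lambda$ equals the scalar of that ideal, and is again positive.

The sum of the positive eigenspaces of $\Lambda$ is an ideal containing $\mathfrak n,\bar{\mathfrak n},\mathfrak e$, so it is all of $\mathfrak u_{\mathbb C}$. In particular the Killing form is nondegenerate. It is negative definite on the real points of $\mathfrak n\oplus\bar{\mathfrak n}$. It is nonpositive on their orthogonal complement $\mathfrak c$, whose elements act with imaginary eigenvalues. So $\mathfrak u$ is compact semisimple, and $Q|_{\mathfrak u}$ is positive.

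**Step 5: identification.** The subalgebra $\mathfrak n$ consists of ad-nilpotent elements, so it lies in the nilradical of a Borel subalgebra. Its orthogonal space $\mathfrak p$ contains that Borel subalgebra. Thus $\mathfrak p$ is parabolic with nilradical $\mathfrak n$, and $\mathfrak c=\mathfrak p\cap\mathfrak u$.

Identify $\mathfrak s$ with $\mathfrak e_{\mathbb C}$ by $p$. Since $V$ is isotropic, the projection $\mathfrak s\to\bar{\mathfrak i}$ reverses the sign of the nondegenerate form $Q|_{\mathfrak e_{\mathbb C}}$. It is therefore an isomorphism. Use it and its conjugate to identify $\bar{\mathfrak i}$ and $\mathfrak i$ with $\mathfrak s$. Then $Q$ and $V$ are as in §2.2, and hence so is $\mathfrak h=\mathfrak m^\perp$.

Finally, $\mathfrak p$ and $\mathfrak e$ split along the simple ideals of $\mathfrak u$. Each resulting summand $\mathfrak v$ is nonzero because $\mathfrak m$ generates $\mathfrak l$, and is nonabelian because $V_0=0$. ∎

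## 4. The torsion almost always determines the curvature

The difference of two curvatures of the same datum has all the symmetries of a Riemannian curvature tensor.

For a block of type (H), let $\mathfrak g=\mathfrak u_{\mathbb C}=\bigoplus\mathfrak g_i$ be the grading defined by $\mathfrak p$. Thus $\mathfrak g_0=\mathfrak c_{\mathbb C}$, and $\mathfrak g_1$ generates $\mathfrak n$.

**Lemma 5.** *Let $\mathfrak v$ belong to a block of type (H). Let $\mathfrak k'$ be a Lie algebra of skew-Hermitian derivations of $\mathfrak v$ containing $\mathfrak c$. Suppose there is a nonzero Riemannian curvature tensor $\Phi$ with values in $\mathfrak k'$. Then the datum is that of $Sp(k+1)/Sp(k)U(1)$ for some $k\ge1$, and $\mathfrak k'$ acts irreducibly on $\mathfrak g_1$.*

*Proof.* Suppose the values of a Riemannian curvature tensor preserve an orthogonal splitting. By pair symmetry and the Bianchi identity, the tensor is then a sum of curvature tensors supported on the summands. Their values are values of the original tensor.

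We may therefore assume that $\Phi$ is supported on a real $\mathfrak k'$-irreducible subspace $\mathfrak w\subseteq\mathfrak m$. Let $\mathfrak b$ be the ideal of $\mathfrak k'$ that acts trivially on $\mathfrak w^\perp$. It contains the values of $\Phi$.

Split $\mathfrak w$ into real $\mathfrak b$-irreducible summands. One of them, $\mathfrak w_1$, supports a nonzero part of $\Phi$. So the ideal $\mathfrak b_1\subseteq\mathfrak b$ that acts trivially on $\mathfrak w_1^\perp$ is nonzero. Since $\mathfrak k'$ is reductive, $\mathfrak b_1$ is an ideal of $\mathfrak k'$. Hence $\mathfrak b_1\mathfrak m\subseteq\mathfrak w_1$ is invariant under $\mathfrak k'$ and $J$, and so equals $\mathfrak w$.

We have obtained an orthogonal splitting $\mathfrak v=W\oplus W'$ into complex subspaces. The algebra $\mathfrak b$ acts trivially on $W'$. It acts nontrivially on $W$, and irreducibly over $\mathbb R$.

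The algebra $\mathfrak k'$ preserves $\mathfrak n$ and its lower central series. It therefore preserves $\mathfrak s$ and each $\mathfrak g_i$ with $i>0$, and $W$ lies in one of these spaces. It cannot lie in $\mathfrak s$, because $\mathfrak b\mathfrak s=\mathfrak b\mathfrak e\oplus\sqrt{-1}\,\mathfrak b\mathfrak e$ is zero or reducible over $\mathbb R$. So $W\subseteq\mathfrak g_i$ for some $i>0$.

For $v\in W'$, the operator $\operatorname{ad}_v$ commutes with $\mathfrak b$, so it acts on $W$ by a scalar. This scalar is zero, because $\mathfrak s$ is perfect and $\mathfrak n$ is nilpotent. Thus
$$[W',W]=0,\qquad [W',W']\subseteq W',\qquad [W,W]\subseteq\mathfrak g_{2i}\subseteq W'.$$
In particular $W$ is orthogonal to $[\mathfrak v,\mathfrak v]$, which forces $i=1$.

Write $\mathfrak g_1=W\oplus W_1$ orthogonally. Both summands are $\mathfrak g_0$-stable. The space $[W,\overline{W_1}]\subseteq\mathfrak g_0$ is therefore orthogonal to $\mathfrak g_0$, and so vanishes. The subalgebra generated by $W$ and $\overline W$ is then normalized by $\mathfrak g_0$ and $\mathfrak g_{\pm1}$. By simplicity it equals $\mathfrak g$. Both $W_1$ and $\mathfrak s$ centralize it, so both vanish.

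By Schur's lemma, $W$ has at most one $\mathfrak b$-invariant bilinear form up to scale. Since $\mathfrak v$ is nonabelian, $\mathfrak v=W\oplus\mathbb Cz$, with $z$ central and $[x,y]=\sigma(x,y)z$ on $W$. Again by Schur's lemma, $\sigma$ is a multiple of the standard symplectic form in a suitable unitary basis. This Hermitian Heisenberg algebra is the datum of $Sp(k+1)/Sp(k)U(1)$, for a suitable scale of $Q$. ∎

## 5. Proof of Theorem A

### 5.1. Submersions and twistor spaces

**Lemma 6.** *Let $TM=\mathcal H\oplus\mathcal V$ be a $\nabla$-parallel orthogonal splitting with $H(\mathcal V,\mathcal V,\cdot)=0$. Then $\mathcal V$ is locally the vertical distribution of a Riemannian submersion $\pi:M\to M'$. If $H|_{\mathcal H}=\pi^*H'$, and $\nabla'$ is the metric connection on $M'$ with 3-form $H'$, then on $\mathcal H=\pi^*TM'$,*
$$(\pi^*\nabla')_X=\nabla_X+A_{X^{\mathcal V}}.\tag{14}$$

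*Proof.* By (1), $\mathcal V$ is integrable. For vertical $\xi$ and horizontal $Y$, the horizontal part of $[\xi,Y]$ is $\nabla_\xi Y+A_\xi Y$. This derivative preserves the metric, so the metric on $\mathcal H$ descends.

Apply both sides of (14) to a basic field. For vertical $X$ both vanish. For horizontal $X$ they agree, because the horizontal part of $\nabla^g$ projects to the Levi-Civita connection of $M'$. ∎

The next lemma is essentially due to Alexandrov [Al]. We include a proof.

**Lemma 7.** *A BTP manifold with the datum of $Sp(k+1)/Sp(k)U(1)$ is locally a block of type (T). If it is connected and complete, it is the twistor space of a compact $N$.*

*Proof.* The splitting $\mathcal H\oplus\mathcal V$ of §2.3 is parallel, since $\mathcal V$ corresponds to the centre of $V$. Also $H|_{\mathcal H}=0$. Lemma 6 gives a submersion $\pi:M\to N$, where $\nabla'$ is the Levi-Civita connection of $N$.

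The endomorphisms $I=J|_{\mathcal H}$ and $A_\xi$, for $\xi\in\mathcal V$, span a quaternionic structure. By (14) it is $\pi^*\nabla'$-parallel, so it descends to a parallel quaternionic structure on $N$. Again by (14),
$$(\pi^*\nabla')_XI=[A_{X^{\mathcal V}},I].\tag{15}$$
Thus $\Psi:p\mapsto I_p$ is a local diffeomorphism from $M$ to the twistor space $Z$ of $N$. It takes $\mathcal H$ to the horizontal distribution.

For horizontal $X,Y$, equations (1) and (15) give
$$[R^N(X,Y),I]=-[A_{[X,Y]_{\mathfrak m}},I].$$
The same identity holds in the homogeneous model. So $R^N-R^{\mathbb{HP}^k}$ commutes with an open set of complex structures in each twistor sphere, and therefore takes values in $\mathfrak{sp}(k)$. Hence $Z$ is a block of type (T).

Equation (15) also holds on $Z$, so $d\Psi$ respects the injective maps $\xi\mapsto A_\xi$. The metric and complex structure on $\mathcal V$ are determined by this map and by $I$, in the same way as in the model. Thus $\Psi$ is a local holomorphic isometry.

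If $M$ is complete, the leaves of $\mathcal V$ are complete oriented surfaces of constant positive curvature, hence spheres. By Reeb stability they form a fibration over a manifold $N$. Then $\Psi$ is globally defined and bijective on each fibre. The complete Einstein manifold $N$ is compact by Myers' theorem. ∎

### 5.2. The "only if" part

Let $M$ be BTP, and work on a small simply connected neighbourhood. The holonomy lies in $K$, so every $K$-invariant tensor at a point extends to a parallel field.

**Removing the abelian fibre.** The fixed space $\mathfrak t$ gives parallel vector fields $\xi$. Let $\theta:TM\to\mathfrak t$ be the orthogonal projection. By (1), the Lie derivative along $\xi$ is $\nabla_\xi+A_\xi$. By Lemma 2, these fields commute and preserve $g,J,H$ and $\theta$.

So $M$ is locally a principal $\mathfrak t$-bundle over a manifold $M'$, with connection form $\theta$. Its curvature $\Omega=\theta\circ\mathsf T$ is given by (4). The horizontal parts of $g,J,H$, and the endomorphisms $A_\xi$, descend to $M'$. By Lemmas 2 and 6, they are $\nabla'$-parallel.

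Thus $M'$ is BTP. Restriction to $\mathfrak t^\perp$ identifies $\mathfrak k$ with the algebra of skew-Hermitian derivations of the $(1,0)$-space $V'$ of $M'$ that commute with all $A_\xi$. In particular, the local holonomy of $M'$ lies in $K$.

**Splitting the base.** The algebra $\mathfrak k$ has no fixed vectors in $V'$. The radical of $V'$ is therefore spanned by its images under $\mathfrak k$. Every derivation of a complex Lie algebra maps the radical into the nilradical [J, Chapter III]. So the radical of $V'$ is nilpotent.

Let $V_0'$ be the Kähler part of $V'$. Restrict the curvature of $M'$ at one point to the orthogonal complement of $V_0'$, and average it over $K$. Call the result $R_0$. Proposition 4 gives
$$V'=V_0'\oplus\mathfrak v_1\oplus\dots\oplus\mathfrak v_m,$$
and $R_0$ is the sum of the curvatures of the corresponding blocks of type (H).

The connected group $K$ acts by automorphisms on the semisimple algebra $\mathfrak l$. It therefore preserves the simple ideals of $\mathfrak l$, and hence each $\mathfrak v_j$. The form $H'$ and the operators $A_\xi$ split accordingly. It follows that $\mathfrak k=\bigoplus_{j\ge0}\mathfrak k_j$, where $\mathfrak k_j$ acts only on the $j$-th summand. For $j\geq1$, the algebra $\mathfrak k_j$ contains $\mathfrak c_j$, which is spanned by values of $R_0$.

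The summands are $\nabla'$-parallel. Since $H'$ splits, they are also Levi-Civita parallel. By the local de Rham theorem,
$$M'=M_0\times M_1\times\dots\times M_m.$$
The complex structure and 3-form on each summand are parallel along the other factors. So this is a product of BTP manifolds. It remains to identify each factor and the restriction of $\Omega$ to it.

**The Kähler factor.** The factor $M_0$ is Kähler. The $A_\xi$ are commuting parallel skew-Hermitian operators on it. Their joint eigenspaces split $M_0$ into Kähler factors, on each of which every $A_\xi$ is a constant multiple of $J$. So $\Omega$ is standard on these factors.

**Homogeneous factors.** Let $j\ge1$, and suppose that no nonzero Riemannian curvature tensor takes values in $\mathfrak k_j$. Then the curvature of $M_j$ equals the parallel extension of $R_0$ everywhere.

Two connections with parallel torsion and curvature are locally affinely equivalent if these tensors agree at a point [KN, Chapter VI, §7]. The equivalence can be chosen to match $g$ and $J$ at that point, and then it preserves them. So $M_j$ is locally a block of type (H).

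The derivation $A_\xi$ of $\mathfrak v_j$ commutes with $\mathfrak c_j$. On $\mathfrak s$ it is inner and commutes with $\operatorname{ad}\mathfrak e$, so it vanishes there. The module $\mathfrak g_1$ is a sum of inequivalent irreducible $\mathfrak c_j$-modules, one for each simple root outside the Levi factor. These roots restrict to a basis of the dual of the centre of $\mathfrak g_0$. Hence $A_\xi$ agrees with a central element of $\mathfrak c_j$ on $\mathfrak g_1$, and therefore on $\mathfrak v_j$. So $\Omega$ is standard on $M_j$.

**Twistor factors.** In the remaining case, Lemmas 5 and 7 show that $M_j$ is locally of type (T). Since $\mathfrak k_j$ acts irreducibly on $\mathfrak g_1$, each $A_\xi$ is scalar there. It therefore lies in $\mathfrak u(1)$, and $\Omega$ is again standard.

Together with §2, this proves Theorem A. ∎

## 6. Proof of Theorem B

Now let $M$ be complete and simply connected. The parallel splitting
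$$TM=\mathfrak t\oplus\mathfrak m_1\oplus\dots\oplus\mathfrak m_r$$
is global. Here $j$ runs over all blocks, including the Kähler ones, and $K=\prod K_j$. Let $\mathfrak z_j\subseteq\mathfrak t$ be the span of $\Omega(\mathfrak m_j,\mathfrak m_j)$.

Let $P\to M$ be the parallel $K$-structure, equipped with the connection $\widetilde\nabla=\nabla+A_\theta$. By (14), its curvature is that of the local base, and its torsion is $\mathsf T'+\Omega$. Both tensors vanish if one argument lies in $\mathfrak t$, or if the two arguments lie in different blocks. Since $\widetilde\nabla$ is metric and $M$ is complete, its standard horizontal vector fields $\widehat X$ on $P$ are complete.

Let $\mathcal X_j$ consist of the fields $\widehat X$ with $X\in\mathfrak m_j\oplus\mathfrak z_j$, together with the fundamental fields of $\mathfrak k_j$. By the structure equations, each $\mathcal X_j$ spans an integrable distribution. Different families commute with each other, and all commute with $\widehat\xi$ for $\xi\in\mathfrak t$.

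Fix $u\in P$, and let $P_j$ be the leaf of $\mathcal X_j$ through $u$. The group $G_j$ generated by the flows of $\mathcal X_j$ acts transitively on $P_j$. Define
$$P_1\times\dots\times P_r\times\mathfrak t\longrightarrow P,\qquad (g_1u,\dots,g_ru,\xi)\longmapsto g_1\cdots g_r\exp(\widehat\xi\,)u .$$
This is well defined because the groups commute: any $g_j$ can be moved so that it acts directly on $u$. It is smooth, as one sees in the charts given by the flows. It is also $K$-equivariant.

Let $L_j$ be the leaf of $\mathfrak m_j\oplus\mathfrak z_j$ in $M$ below $P_j$. It is complete, as is any leaf of a foliation of a complete manifold. The manifold $P_j/K_j$ is a horizontal leaf of the flat principal bundle $(P|_{L_j})/K_j$, so it covers $L_j$. Let $Y_j$ be its universal cover, with the induced metric, $\mathfrak z_j$-action and connection form $\theta_j$. We obtain a map
$$F:Y_1\times\dots\times Y_r\times\mathfrak t\longrightarrow M .$$

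The differential of $F$ takes $\ker\theta_j$ isometrically onto $\mathfrak m_j$, and $F^*\theta=\sum\theta_j+dt$. So it maps the distribution $\bigoplus\ker\theta_j\oplus\mathfrak t$ isometrically onto $TM$. The source is complete, so paths in $M$ lift along this distribution. Hence $F$ is a fibre bundle.

Its fibres are connected, because the source is connected and $M$ is simply connected. Their tangent spaces are those of the orbits of $\bigoplus\mathfrak z_j$, where $(\zeta_j)$ acts on the last factor by translation by $-\sum\zeta_j$. So the fibres are exactly these orbits. ∎

Over a block of type (H), the connection induced on $Y_j$ has parallel torsion and curvature. This gives the homogeneity asserted after Theorem B.

## 7. Proofs of the corollaries

### Proof of Corollary C

(1) By §2.4, the Bismut curvature is $R=\pi^*R'-A_\Omega$, and the second term is parallel. Each $A_\xi$ commutes with the values of $R'$, so it annihilates $R'$ by pair symmetry. Hence $\nabla R=0$ exactly when $\nabla'R'=0$. This always holds on blocks of type (H). On blocks of type (K) it means local symmetry. On blocks of type (T) it means $\nabla^NR^N=0$, by §2.3 and (14).

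(2) If $\mathfrak t\neq0$, or if some block has $\mathfrak s\ne0$, then every element of $\mathfrak k$ has determinant zero on $V$. The top Chern form of $\nabla$ then vanishes, contrary to the hypothesis. So Theorem B expresses the universal cover as a product. Its factors of type (H) are complete and simply connected, with the parallel torsion and curvature of flag manifolds. They are therefore flag manifolds [KN, Chapter VI, §7]. Lemma 7 identifies the factors of type (T).

(3) The non-Kähler blocks of dimension at most four are, locally, $SL_2(\mathbb C)$, $SU(3)/T^2$, the twistor threefolds, and $Sp(2)/T^2$. Among the three-dimensional ones, only $SU(3)/T^2$ has a nonzero trace-free standard form.

It remains to consider the case where all blocks are Kähler and $\dim_{\mathbb C}\mathfrak t\ge2$. The base then has dimension at most two, so a trace-free $\Omega$ takes values in a real line. All but one complex dimension of $\mathfrak t$ splits off as a flat Kähler factor. ∎

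### Proof of Corollary D

The holomorphic sectional curvature of $D$ at $x\in V$ is $F(x)/|x|^4$, where
$$F(x)=\langle R(x,\bar x)x,x\rangle+\mu\,|\operatorname{ad}_x^*x|^2 .$$
Here $\mu=1-t^2$ for the Gauduchon connections and $\mu=\frac12$ for the Levi-Civita connection. These are the standard comparison formulas; see [YZ, CZ1]. By hypothesis $\mu\neq0$.

The identity $F(x)=c|x|^4$ survives averaging over $K$. So we may work at one point and assume that $R$ is $K$-invariant.

Suppose $0\neq a\in\mathfrak t_{\mathbb C}\cap V$. By Lemma 2, $a$ is orthogonal to $[V,V]$. Thus $F(a)=0$, and $c=0$. For real $s$, the coefficient of $s^2$ in $F(sa+x)$ is $\mu|\operatorname{ad}_a^*x|^2$. So $\operatorname{ad}_a=0$, and $a\in V_0$. This is impossible, because $\mathfrak u(V_0)\subseteq\mathfrak k$ and $K$ fixes $a$. Therefore $\mathfrak t=0$.

Proposition 4 now applies to the complement of $V_0$. In one of its summands take $x=(v,0,v_{\mathfrak s})$, and put $h=\sqrt{-1}\,[v,\bar v]\in\mathfrak u$. Then $\sqrt{-1}\,[x,\bar x]=(h,0,0)$. Splitting its $Q$-square by (2) and (7) gives
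$$|h|^2=\langle R(x,\bar x)x,x\rangle+2|\operatorname{ad}_x^*x|^2.$$
Also $|\operatorname{ad}_x^*x|=|\operatorname{pr}_{\mathfrak v}h|$. Hence
$$c|v|^4=|h|^2+(\mu-2)\,|\operatorname{pr}_{\mathfrak v}h|^2.\tag{16}$$

Suppose $\mathfrak s=0$. Applied to unit root vectors $v_\alpha\in\mathfrak n$, equation (16) gives $|\alpha|^2=c$. The highest root is among these roots, so they are all long. Since $\mathfrak n$ is nonabelian, it contains root spaces for some $\alpha$, $\beta$ and $\alpha+\beta$. Then $|\alpha-\beta|^2=3c$, so $\alpha-\beta$ is not a root. For $v=v_\alpha+v_\beta$, equation (16) gives $4c=|\alpha+\beta|^2=c$. This is a contradiction.

So $\mathfrak s\ne0$. Taking $0\ne v\in\mathfrak e$ gives $c=0$. Taking $v\in\mathfrak s$ with $[v,\bar v]\neq0$ gives $\mu=1$, so $D$ is the Chern connection. For a root vector $v\in\mathfrak n$, the element $h\in\mathfrak c$ has a nonzero central component, which makes the right side of (16) positive. Hence $\mathfrak n=0$.

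Thus every non-Kähler block is a complex simple group with a left-invariant metric, and so is Chern flat. If such a block occurs, then $c=0$, and the Kähler factor is flat. ∎
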